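\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\null\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\di}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sll}{\mathfrak{sl}(2)}
\newcommand{\CM}{{\cal M}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CG}{{\cal G}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\begin{center}
{\Large\bf An extension of the Camassa-Holm hierarchy\\ \smallskip
to simple Lie algebras and its global flows}
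\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the matrix Camassa-Holm (CH) hierarchy from $\sll$ to every real simple Lie algebra. For the algebras of Hermitian type we prove that all its flows are complete on the loops with values in the maximal invariant convex cone. Without the cone condition, blow-up occurs. A reduction by the diffeomorphisms of the circle produces multi-component CH hierarchies with global smooth solutions. For $\sll$ it gives the 2-component CH hierarchy with its Poisson pair, and it leads to a formal local matrix hierarchy.
\end{abstract}

\section{Introduction}

Since the work of Drinfeld and Sokolov \cite{DS}, the KdV equation has been understood as the $\sll$ member of a family of integrable PDEs, all coming from hierarchies on loop-algebras. For the Camassa-Holm (CH) equation \cite{CH}
\begin{equation}\label{ch}
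m_t+um_x+2u_xm=0\ ,\qquad m=u-u_{xx}\ ,
\end{equation}
an analogous description is available in rank one. Lorenzoni and Pedroni \cite{LP} derived the Poisson pair of \eqref{ch} from a pair on $C^\infty(S^1,\sll)$. Fontanelli, Lorenzoni and Pedroni \cite{FLP} then found a hierarchy on this space, the \emph{matrix CH hierarchy}, whose reduction on a symplectic leaf $\CS$ is the nonlocal CH hierarchy. They left two problems open. One is the relation with the 2-component CH system \cite{OR,CLZ,F,CI}
\begin{equation}\label{2ch}
m_t+um_x+2u_xm+\tfrac12\tau_x=0\ ,\qquad \tau_t+u\tau_x+2u_x\tau=0\ ,
\end{equation}
where usually $\tau=\pm\rho^2$. The other is the construction of a local matrix hierarchy. Later, the Harry Dym analogue was built in \cite{FLPZ}, on the leaf only, and the invariants of the pencil were studied in \cite{LPR}. Many other multi-component CH equations are known; see \cite{HNS} and its references.

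In these constructions a hierarchy is a sequence of commuting vector fields. Whether they have global flows is a separate and delicate matter, because solutions of \eqref{ch} can break in finite time \cite{CE}. The periodic theory for positive $m$ is in \cite{CM}, and global conservative solutions of \eqref{ch} and \eqref{2ch} are obtained in Lagrangian variables \cite{BC,GHR}. Eckhardt and Grunert \cite{EG} showed that these variables correspond to reparametrizations of a $2\times2$ spectral problem. We know of no completeness theorem of this kind for the hierarchies attached to Lie algebras of higher rank.

In this paper we define the matrix CH hierarchy for an arbitrary real simple Lie algebra $\g$, and we determine the invariant convex cones on which it is complete. Our main result (Theorem \ref{main}) concerns the algebras of Hermitian type, namely
$$\mathfrak{sp}(2n,\RR),\quad\mathfrak{su}(k,l),\quad\mathfrak{so}^*(2n),\quad\mathfrak{so}(2,n),\quad\mathfrak e_{6(-14)},\quad\mathfrak e_{7(-25)}\ .$$
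For them \emph{every} flow exists for all times, for \emph{every} $L^1$ initial datum with values in the maximal invariant cone. There is no smallness assumption, and smoothness is preserved. The proof does not use the classification: it rests on a Riccati equation on the Hermitian symmetric space of $\g$. When the constant element defining the Poisson pair is hyperbolic, as it is for CH, the result is sharp: no other invariant convex cone of a noncompact simple algebra has this property, apart from the subcones of the maximal one and of its opposite (Theorem \ref{sharp}). We also address the two problems of \cite{FLP}. The system \eqref{2ch} and its Poisson pair turn out to be a quotient of the 3-component phase space, not a restriction to $\CS$. A local hierarchy exists as a two-sided sequence, to all orders in the direction transverse to $\CS$.

Section 2 contains the notation and the facts on invariant cones that we need. The hierarchy is constructed in Section 3 and its completeness is proved in Section 4. Section 5 deals with the reduction and Section 6 with the local hierarchy. Some open points are listed in Section 7.

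\section{Some information about the Poisson pair and the invariant cones}

Let $\g$ be a real simple Lie algebra and $G\subset GL(\g)$ its connected adjoint group. We write $X\cdot Y$ for a fixed nonzero multiple of the Killing form, which for $\sll$ will be $\tr XY$. Let $S^1=\RR/\ZZ$ and $\CM=C^\infty(S^1,\g)$. Vectors and covectors are paired by $\langle V,W\rangle=\int V\cdot W\,\di x$, and integrals without limits are over $S^1$. As in \cite{LP,FLP}, at $S\in\CM$ we consider the Lie-Poisson tensor and a constant cocycle,
\begin{equation}\label{pair}
P_1V=[V,S]\ ,\qquad P_2V=\nabla V:=V_x+[V,A]\ ,
\end{equation}
which form a compatible pair for every $A\in\g$.

\emph{Throughout the paper $A\ne0$, and $\ad A$ is semisimple with no eigenvalue in $2\pi i\ZZ\setminus\{0\}$.} This holds in particular if $A$ is \emph{hyperbolic}, that is, if $\ad A$ is diagonalizable over $\RR$, as in \cite{FLP}. We have $\g=\g_0\oplus\fm$, where $\g_0$ and $\fm$ are the kernel and the image of $\ad A$. Let $\fz$ be the center of $\g_0$, and $G_0\subset G$ the connected subgroup with Lie algebra $\g_0$. Notice that $A\in\fz$, and that $\fz$ is a Cartan subalgebra if $A$ is regular. On $\fm$-valued loops $\nabla$ has the inverse
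$$(\nabla^{-1}F)(x)=(1-e^{\ad A})^{-1}\int_0^1e^{s\,\ad A}F(x-s)\,\di s\ ,$$
which is bounded from $L^1$ to $W^{1,1}\subset C^0$.

Now let $\g=\fk\oplus\fp$ be a Cartan decomposition, with involution $\theta$, and put
$$(X,Y)=-\tr(\ad X\,\ad Y)\ ,\qquad |X|^2=(X,\theta X)\ .$$
Then $|\cdot|$ is a Euclidean norm, and $\ad v$ is symmetric for $v\in\fp$. A noncompact $\g$ is \emph{of Hermitian type} if $\fk$ has a nontrivial center. In this case (see \cite{He}) the center is spanned by an element $Z$ with $(\ad Z)^2=-1$ on $\fp$, so that $\theta=e^{\pi\,\ad Z}\in G$. The orbit $\Omega=GZ$ is the Hermitian symmetric space of $\g$, and $v\mapsto e^{\ad v}Z$ is a diffeomorphism from $\fp$ to $\Omega$. We set
$$C=\{X\in\g\mid (X,Y)\ge0\ \mbox{ for all }Y\in\Omega\}\ .$$
By an \emph{invariant cone} we mean a closed convex $G$-invariant cone. The following result is due to Vinberg \cite{V} and Paneitz \cite{Pa}.

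\begin{theorem}\label{cones}
Let $\g$ be simple and noncompact. If it is not of Hermitian type, its only invariant cones are $\{0\}$ and $\g$. If it is, then $C$ is an invariant cone which contains no line and has $Z$ in its interior, and every invariant cone other than $\g$ lies in $C$ or in $-C$.
\end{theorem}

In particular $\Omega\subset C$. Moreover, there is $c_0>0$ such that
\begin{equation}\label{coercive}
(Z,X)\ge c_0|X|\qquad\mbox{for all }X\in C\ .
\end{equation}
Indeed, suppose that $X\in C$ and $(Z,X)=0$. The average of $X$ over the maximal compact subgroup is a multiple of $Z$, hence it is zero. Since $C$ contains no line, $X=0$. Then \eqref{coercive} follows from the compactness of the unit sphere.

\section{The matrix CH hierarchy of a simple Lie algebra}

For each $B\in\fz$ the functional $H^B_1=\int B\cdot S\,\di x$ is a Casimir of $P_2$. The vector field $P_1\di H_1^B=[B,S]$ takes values in $\fm$, so the recursion can be continued, and the second flow is
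\begin{equation}\label{second}
S_t=[V_2,S]\ ,\qquad V_2=\nabla^{-1}[B,S]\ .
\end{equation}
If one writes $e^{-x\,\ad A}S=\Phi_x$ with a suitable primitive $\Phi$, this becomes $\Phi_{xt}=[[B,\Phi],\Phi_x]$. Thus \eqref{second} is a twisted periodic form of the coupled dispersionless system of Kakuhata and Konno \cite{KK}.

For example, take $\g=\mathfrak{sp}(2n,\RR)$ and
$$A=B=\frac12\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
S=\begin{pmatrix}p&q\\-r&-p^T\end{pmatrix},\qquad
V_2=\begin{pmatrix}0&-\alpha\\ \beta&0\end{pmatrix},$$
with $q,r,\alpha,\beta$ symmetric. Then \eqref{second} reads
\begin{equation}\label{sp}
\begin{cases}
p_t=\alpha r-q\beta\\
q_t=p\alpha+\alpha p^T\\
r_t=-\beta p-p^T\beta
\end{cases}
\qquad \alpha-\alpha_x=q\ ,\quad\beta+\beta_x=r\ ,
\end{equation}
and, for a suitable sign of $Z$, the cone $C$ is defined by $\left(\begin{smallmatrix}r&p^T\\p&q\end{smallmatrix}\right)\ge0$. For $n=1$ this is the 3-component CH equation of \cite{FLP}, up to a constant conjugation and the sign of $t$.

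To obtain all the flows we adapt the dressing method of \cite{DS}. The expansion is made around the operator $\partial_x-A$, so the outcome is nonlocal.

\begin{prop}\label{hier}
There are functionals $H_j^B$, for $j\ge1$ and $B\in\fz$, whose differentials $V_j=\di H_j^B$ satisfy $V_1=B$, $V_2=\nabla^{-1}[B,S]$, and
\begin{equation}\label{lenard}
P_2V_{j+1}=P_1V_j\ .
\end{equation}
They are all in involution. Each $V_j$ extends to a continuous homogeneous polynomial map of degree $j-1$ from $L^1(S^1,\g)$ to $W^{1,1}(S^1,\g)$, and $V_j(gS)=gV_j(S)$ for $g\in G_0$.
\end{prop}

\begin{proof}
We look for formal series $U=\sum_{j\ge1}U_jz^j$ and $h=\sum_{j\ge1}h_jz^j$, with periodic coefficients in $\fm$ and $\g_0$ respectively, such that
\begin{equation}\label{dress}
e^{-\ad U}(\partial_x-A+zS)=\partial_x-A+h\ .
\end{equation}
Explicitly,
$$h=z\,e^{-\ad U}S+\sum_{k\ge0}\frac{(-\ad U)^k}{(k+1)!}\,\nabla U\ .$$
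The coefficient of $z^j$ gives $h_j-\nabla U_j$ as a sum of iterated brackets. Each of them contains exactly one factor among $S,\nabla U_1,\dots,\nabla U_{j-1}$, the other factors being among $U_1,\dots,U_{j-1}$. Projecting on $\g_0$ and $\fm$ and using $\nabla^{-1}$, we determine $h_j\in L^1$ and $U_j\in W^{1,1}$ uniquely, as continuous homogeneous polynomials of degree $j$ in $S$. By uniqueness they are $G_0$-equivariant. Put
$$V=e^{\ad U}B=\sum_{j\ge1}V_jz^{j-1}\ ,\qquad H^B=\int B\cdot h\,\di x=\sum_{j\ge1}H_j^Bz^j\ .$$
Since $B$ commutes with the right-hand side of \eqref{dress}, we get $\nabla V=z[V,S]$, which is \eqref{lenard}. The formula for $V_2$ follows from $U_1=-\nabla^{-1}S_\fm$.

A variation $\dot S$ in \eqref{dress} gives $\dot h=ze^{-\ad U}\dot S+\xi_x+[h-A,\xi]$, for a series $\xi$ with periodic coefficients. The terms with $\xi$ disappear when we pair with $B$ and integrate. Hence $\di H^B=zV$.

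Finally, if $V'_k$ is the sequence of another $B'\in\fz$, then \eqref{lenard} and skew-symmetry give
$$\langle V_j,P_1V'_k\rangle=\langle V_{j-1},P_1V'_{k+1}\rangle=\dots=\langle V_1,P_2V'_{k+j}\rangle=0\ .$$
Involution with respect to $P_2$ follows from \eqref{lenard}.
\end{proof}

We call \emph{matrix CH hierarchy of $\g$} the family of commuting flows
\begin{equation}\label{flow}
S_t=[V_j,S]=\nabla V_{j+1}\ ,\qquad j\ge1,\ B\in\fz\ .
\end{equation}
For $\g=\sll$ and $B=-A$, the series $V$ is the only solution of $\nabla V=z[V,S]$ with leading term $-A$ and $\tr V^2=\frac12$. This is the normalization of \cite{FLP}, with $\lambda=1/z$, so we recover their hierarchy.

Conversely, that hierarchy is contained in ours whenever $A$ is hyperbolic. A restricted root which takes a value $a>0$ on $A$ gives a subalgebra $\mathfrak s\simeq\sll$ on which $\ad A$ acts as $a\,\ad\mathrm{diag}(\frac12,-\frac12)$. If $S$ is $\mathfrak s$-valued, so are $U$ and $h$. Therefore the flows with $B=A$ preserve the $\mathfrak s$-valued loops. After rescaling $x$ and the times, they become the $\sll$ flows on a circle of length $a$.

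We end this section with the local theory of \eqref{flow}. Let $T_S(z)$ be the monodromy of the linear system $\psi_x=[A-zS,\psi]$ on $\g_{\mathbb C}$, and let
$$\varrho(S)=\mbox{spectral radius of }T_S(-i)\ .$$
This is a continuous function on $L^1(S^1,\g)$.

\begin{prop}\label{local}
For every $R$ there is $\delta>0$ such that, if $\|S_0\|_{L^1}\le R$, equation \eqref{flow} has a unique solution in $C^1([-\delta,\delta],L^1)$ with $S(0)=S_0$. On the whole interval of existence, $S(x,t)$ stays in the adjoint orbit of $S_0(x)$, the solution is smooth if $S_0$ is smooth, and $\varrho(S)$ is constant.
\end{prop}

\begin{proof}
The vector field is a continuous polynomial on $L^1$, so the first claim is Picard's theorem. Let $g(x,t)\in G$ solve $g_t=(\ad V_j)g$, $g(x,0)=1$. Then $S=gS_0$, since both sides solve the same linear equation.

Let $S_0$ be smooth. Since $V_j$ is continuous in $(x,t)$, so are $g$ and $S$. If $S$ is continuous in $t$ with values in $C^k$, then by \eqref{lenard} all the $V_i$ are continuous with values in $C^{k+1}$. The same is then true of $g$ and $S$, and smoothness follows by induction.

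For $z\ne0$ put $W=\sum_{i=1}^jz^{i-j}V_i$. From \eqref{lenard} we obtain the zero-curvature equation $(A-zS)_t=W_x-[A-zS,W]$. It implies that $\partial_tT_S(z)=[\ad W(0),T_S(z)]$, so the spectrum of $T_S(z)$ is constant.
\end{proof}

\section{Completeness of the flows}

Here we prove the main theorem of the paper. If $\g$ is compact, then $|S(x,t)|$ does not depend on $t$ and there is nothing to prove. In the noncompact case the orbits are unbounded and the Hamiltonians are in general indefinite. Since $G_0$ may be noncompact too, the best one can expect is a bound on the isospectral sets modulo $G_0$.

Let $\g$ be of Hermitian type. We attach to $S$ the following Riccati equation for a curve in $\Omega$:
\begin{equation}\label{ric}
Y_x=[A+[Y,S],Y]\ .
\end{equation}
It describes the action of the system $\psi_x=[A+iS,\psi]$ on the symmetric space. The idea that imaginary elements of an invariant cone push this space into itself goes back to Olshanskii \cite{Ol}.

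\begin{lemma}\label{periodic}
If $S$ is smooth and $S-\epsilon Z$ takes values in $C$ for some $\epsilon>0$, then \eqref{ric} has a solution $Y:S^1\to\Omega$.
\end{lemma}

\begin{proof}
Write $Y=gZ$ with $g=e^{\ad v}$, $v\in\fp$, and let $\theta_Y=g\theta g^{-1}$. We have $2(\ad Y)^2=\theta_Y-1$. Along a solution of \eqref{ric}, therefore,
$$(Z,Y)_x=(Z,[A,Y])-([Y,[Y,Z]],S)=(Z,[A,Y])-\tfrac12(\theta_YZ,S)+\tfrac12(Z,S)\ .$$
Since $\theta_Y\in G$, the point $\theta_YZ$ belongs to $\Omega$. Using also $g^{-1}Z=\theta Y$, we find
$$(\theta_YZ,S)\ge\epsilon(\theta_YZ,Z)=\epsilon|g^{-1}Z|^2=\epsilon|Y|^2\ .$$
Thus $(Z,Y)_x\le c_1|Y|+c_2-\frac\epsilon2|Y|^2$, with constants independent of $x$ and $Y$. As $(Z,Y)\le|Z||Y|$, the set $\Omega_N=\{Y\in\Omega\mid(Z,Y)\le N\}$ is forward invariant for large $N$.

In the coordinate $v$ we have $(Z,Y)=(Z,\cosh(\ad v)Z)$. This function increases strictly to $+\infty$ along each ray of $\fp$, because $\ad v$ is symmetric and $[v,Z]\ne0$ for $v\neq0$. Hence $\Omega_N$ is homeomorphic to a closed ball. By Brouwer's theorem the period map of \eqref{ric} has a fixed point.
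\end{proof}

The next lemma shows that the size of $S$, when measured from the moving point $Y(x)$, is controlled by a conserved quantity. It is an analogue of Kotani's formula for the Lyapunov exponent at a complex energy (see \cite{KS} for matrix Schr\"odinger operators).

\begin{lemma}\label{kotani}
If $Y:S^1\to\Omega$ solves \eqref{ric}, then
$$\int(Y,S)\,\di x\le\dim\fp\,\log\varrho(S)\ .$$
\end{lemma}

\begin{proof}
Define $g:[0,1]\to G$ by
\begin{equation}\label{frame}
g_x=\ad(A+[Y,S])\,g\ ,\qquad g(0)Z=Y(0)\ .
\end{equation}
Then $Y=gZ$. The element $k=g(0)^{-1}g(1)$ fixes $Z$, so it commutes with $\theta$ and preserves the norm. Put $\tilde S=g^{-1}S$ and $\psi=g\tilde\psi$. The system $\psi_x=[A+iS,\psi]$ becomes
\begin{equation}\label{moving}
\tilde\psi_x=[\,i\tilde S_\fk+b\,,\tilde\psi\,]\ ,\qquad b=i\tilde S_\fp-[Z,\tilde S_\fp]\ .
\end{equation}
If $\tilde T$ is its transfer matrix from $0$ to $1$, then $T_S(-i)=g(0)\,k\tilde T\,g(0)^{-1}$.

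Let $\fp^\pm\subset\g_{\mathbb C}$ be the $(\pm i)$-eigenspaces of $\ad Z$. They are abelian, $\fk$-invariant, and dual to each other. Since $[Z,b]=-ib$, we have $b\in\fp^-$. Therefore \eqref{moving} preserves $\fp^-$, and there it reduces to $\tilde\psi_x=i[\tilde S_\fk,\tilde\psi]$. For $X\in\fk$,
$$(Z,X)=-i\,\mathrm{tr}_{\fp^+}\ad X+i\,\mathrm{tr}_{\fp^-}\ad X=2i\,\mathrm{tr}_{\fp^-}\ad X\ .$$
As $k$ is unitary on $\fp^-$, Liouville's formula gives
$$\big|\det(k\tilde T|_{\fp^-})\big|=\exp\Big(\frac12\int_0^1(Z,\tilde S)\,\di x\Big)=\exp\Big(\frac12\int(Y,S)\,\di x\Big)\ .$$
The left-hand side is the modulus of a product of $\frac12\dim\fp$ eigenvalues of $T_S(-i)$.
\end{proof}

It remains to control the position of $Y$. The previous lemma bounds the length of the curve $e^{-x\,\ad A}Y(x)$, whose endpoints differ by $e^{\ad A}$. This locates $Y(0)$ up to the centralizer.

\begin{prop}\label{bound}
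For every $\varrho_0$ there is $R=R(\g,A,\varrho_0)$ with the following property. If $S\in L^1(S^1,C)$ and $\varrho(S)\le\varrho_0$, then $\|g_0S\|_{L^1}\le R$ for some $g_0\in G_0$.
\end{prop}

\begin{proof}
All constants and compact sets below depend only on $\g$, $A$, $\varrho_0$. Suppose first that $S$ is as in Lemma \ref{periodic}, and let $Y,g,k,\tilde S$ be as above. Since $\tilde S$ takes values in $C$, Lemma \ref{kotani} and \eqref{coercive} give
$$\int_0^1|\tilde S|\,\di x\le c_0^{-1}\dim\fp\,\log\varrho_0\ .$$
Put $\gamma(x)=g(0)^{-1}e^{-x\,\ad A}g(x)$. By \eqref{frame}, $\gamma_x=\gamma\,\ad[Z,\tilde S]$ and $\gamma(0)=1$. Gronwall's inequality bounds $\gamma^{\pm1}$, so $\gamma$ stays in a fixed compact subset of $G$. Hence also
$$g(0)^{-1}e^{\ad A}g(0)=k\,\gamma(1)^{-1}$$
lies in a fixed compact set.

The conjugacy class in $G$ of the semisimple element $e^{\ad A}$ is closed \cite[\S10]{BHC}. So, if $G_1$ is the centralizer of $e^{\ad A}$, the map $G_1g\mapsto g^{-1}e^{\ad A}g$ from $G_1\backslash G$ to $G$ is proper. The group $G_1$ has finitely many components, being of finite index in a real algebraic group. Its Lie algebra is $\ker(e^{\ad A}-1)=\g_0$, by our assumption on $A$. It follows that there is $g_0\in G_0$ such that $g_0g(0)$ lies in a fixed compact set. The identity
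$$g_0S(x)=e^{x\,\ad A}\,g_0g(0)\,\gamma(x)\,\tilde S(x)$$
now gives $\|g_0S\|_{L^1}\le R'(\varrho_0)$.

For a general $S$, let $S_\epsilon=\eta_\epsilon*S+\epsilon Z$, where $\eta_\epsilon\ge0$ is a mollifier on $S^1$. Then $S_\epsilon$ is as in Lemma \ref{periodic}, and $\varrho(S_\epsilon)\le\varrho_0+1$ for small $\epsilon$. Fix such an $\epsilon$, and take $g_0$ with $\|g_0S_\epsilon\|_{L^1}\le R'(\varrho_0+1)$. Convolution preserves the mean value, and $(Z,g_0Z)\ge0$. Thus
$$c_0\|g_0S\|_{L^1}\le\int(Z,g_0S)\,\di x\le\int(Z,g_0S_\epsilon)\,\di x\le|Z|\,R'(\varrho_0+1)\ ,$$
and the proof is complete.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be of Hermitian type and $S_0\in L^1(S^1,C)$. For every $j\ge1$ and $B\in\fz$, equation \eqref{flow} has a unique solution $S\in C^1(\RR,L^1)$ with $S(0)=S_0$. It takes values in $C$, it is bounded in $L^1$ modulo $G_0$, and it is smooth if $S_0$ is smooth. These global flows commute. The same holds with $-C$ in place of $C$.
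\end{theorem}

\begin{proof}
By Proposition \ref{local}, the maximal solution stays in $L^1(S^1,C)$ and $\varrho(S(t))=\varrho(S_0)$. By Proposition \ref{bound}, each $S(t)$ is $G_0$-equivalent to a point in a fixed ball of $L^1$. The vector field is $G_0$-equivariant, so the solution can be continued from any $t$ to $[t-\delta,t+\delta]$, with $\delta$ independent of $t$. Hence it is global.

The vector fields commute on $\CM$ by Proposition \ref{hier}, and on $L^1$ by density. As they are complete on the invariant set $L^1(S^1,C)$, their flows commute there. Finally, by homogeneity, $S\mapsto-S$ preserves \eqref{flow} up to the sign of $t$.
\end{proof}

Let us show that the hypotheses cannot be relaxed within the class of invariant cones. The argument is a version of the wave breaking mechanism for CH \cite{CE,Br}.

\begin{theorem}\label{sharp}
Let $\g$ be simple, $A$ hyperbolic, and $\Gamma\ne\{0\}$ an invariant cone. The matrix CH hierarchy is complete on $C^\infty(S^1,\Gamma)$ if and only if $\g$ is of Hermitian type and $\Gamma$ is contained in $C$ or in $-C$.
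\end{theorem}

\begin{proof}
The algebra $\g$ is noncompact, since $A\neq0$ is hyperbolic. By Theorems \ref{cones} and \ref{main}, it is enough to find one smooth solution in $\CM$ that is not global. Using the subalgebra $\mathfrak s$ of Section 3, we can work with \eqref{sp} for $n=1$, on a circle of length $a$.

Take the initial datum $p=q=r=s(x):=\sin(2\pi x/a)$, and suppose that the solution is smooth for all $t\ge0$. Define $\xi,\eta$ by $\xi_t=\alpha\eta$, $\eta_t=-\beta\xi$, with $\xi=\eta=1$ at $t=0$. Uniqueness for the linear system satisfied by $(p,q,r)$ gives
$$p=s\xi\eta\ ,\qquad q=s\xi^2\ ,\qquad r=s\eta^2\ .$$
Then $(\xi\eta_x-\xi_x\eta+\xi\eta)_t=q\eta^2-r\xi^2=0$, so that
$$\xi\eta_x-\xi_x\eta+\xi\eta=1\ .$$
Thus $\xi$ and $\eta$ have no double zeros, and so they remain positive. Moreover, $\omega=\eta/\xi$ satisfies $(e^x\omega)_x>0$ and $(e^{-x}/\omega)_x<0$.

We have $p=\omega q$ and $e^{-x}q=-(e^{-x}\alpha)_x$. Integrating by parts, we obtain
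$$\alpha_t(0,t)=\int_0^\infty 2e^{-x}p\alpha\,\di x=-\int_0^\infty e^x\omega\,\partial_x(e^{-x}\alpha)^2\,\di x\ge(\omega\alpha^2)(0,t)\ .$$
In the same way, from $p=r/\omega$ and $e^xr=(e^x\beta)_x$,
$$-\beta_t(0,t)=\int_{-\infty}^0\frac{e^{-x}}{\omega}\,\partial_x(e^x\beta)^2\,\di x\ge(\beta^2/\omega)(0,t)\ .$$
At $x=t=0$ both $\alpha$ and $-\beta$ equal $\int_0^\infty e^{-x}s\,\di x>0$. So they stay positive at $x=0$, and $\Theta(t)=-(\alpha\beta)(0,t)$ satisfies
$$\Theta_t\ge\Theta\,(\omega\alpha-\beta/\omega)\ge2\Theta^{3/2}\ .$$
This is impossible on the whole half-line $t\ge0$.
\end{proof}

\section{The reduced hierarchies}

From now on $A$ is hyperbolic. Let $\CG$ be the (connected) group of diffeomorphisms $\phi$ of $\RR$ with $\phi(x+1)=\phi(x)+1$. It acts on $\CM$ by
$$\phi^*S=\phi_x\,e^{(x-\phi)\ad A}\,S\circ\phi\ .$$
Covectors transform by the same rule without the factor $\phi_x$, and substitution in \eqref{pair} shows that $P_1$ and $P_2$ are both invariant. The vectors tangent to the orbits are $\nabla(\mu S)$, with $\mu\in C^\infty(S^1,\RR)$. They belong to the distribution $P_2(\ker P_1)$ used in \cite{LP,FLP}, and they span it if $\g=\sll$ and $S$ is nowhere zero. The Hamiltonians are invariant too, because $\langle V_j,\nabla(\mu S)\rangle=-\langle\nabla V_j,\mu S\rangle=0$ by \eqref{lenard}.

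Choose $f\ne0$ with $[A,f]=-af$ and $a>0$, and define
$$\CM^+=\{S\in\CM\mid f\cdot S>0\}\ ,\qquad\CQ=\{S\in\CM\mid f\cdot S=1\}\ .$$

\begin{prop}\label{slice}
Every $S\in\CM^+$ can be written in a unique way as $\phi^*\hat S$, with $\phi\in\CG$ and $\hat S\in\CQ$. Hence $\CQ\simeq\CM^+/\CG$ inherits a Poisson pair and a bi-Hamiltonian hierarchy in $\dim\g-1$ fields. In these coordinates \eqref{flow} is the triangular system
\begin{equation}\label{red}
\hat S_t=\nabla\big(V_{j+1}(\hat S)-\mu\hat S\big)\ ,\qquad\phi_t=\mu\circ\phi\ ,\qquad\mbox{with }\ \mu=f\cdot V_{j+1}(\hat S)\ .
\end{equation}
\end{prop}

\begin{proof}
The loop $\hat S$ is in $\CQ$ if and only if $f\cdot S=\phi_xe^{a(x-\phi)}$. The only solution in $\CG$ of this equation is given by
$$e^{-a\phi(x)}=a\int_x^\infty e^{-ay}f\cdot S(y)\,\di y\ .$$
If $\mu$ is defined by $\phi_t=\mu\circ\phi$, then $S_t=\phi^*(\hat S_t+\nabla(\mu\hat S))$. By invariance, \eqref{flow} is equivalent to $\hat S_t=\nabla(V_{j+1}(\hat S)-\mu\hat S)$. Since $f\cdot\nabla X=(\partial_x-a)(f\cdot X)$ and $\partial_x-a$ is injective, the condition $f\cdot\hat S_t=0$ determines $\mu$ as stated.
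\end{proof}

If $\g$ is of Hermitian type, $f$ can be chosen so that $f\cdot X\ge0$ on $C$. To see this, take the Cartan decomposition so that $A\in\fp$, and split $Z$ into eigenvectors of $\ad A$. The eigenvalues that occur are symmetric about $0$, since $\theta Z=Z$, and they are not all zero, since $[A,Z]\neq0$. Let $-a$ be the lowest one. The corresponding component is $\lim_{s\to\infty}e^{-as}e^{-s\,\ad A}Z$, a limit of positive multiples of points of $\Omega$. So a multiple of it serves as $f$.

\begin{cor}\label{redglobal}
With this choice of $f$, all the reduced flows have unique global smooth solutions for all data $\hat S_0\in\CQ$ with values in the interior of $C$.
\end{cor}

\begin{proof}
The interior of $C$ is $G$-invariant, and $f\cdot X>0$ there. So the solution of Theorem \ref{main} never leaves $\CM^+$, and it projects on $\CQ$. Uniqueness holds because every smooth solution on $\CQ$ lifts to $\CM$ through the second equation in \eqref{red}.
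\end{proof}

Let us carry out the reduction for $\g=\sll$, with $A=B=\mathrm{diag}(\frac12,-\frac12)$ and $f=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so that $f\cdot S=q$. The points of $\CQ$ are
$$S=\begin{pmatrix}w&1\\-w^2-\tau&-w\end{pmatrix},\qquad\tau=\det S\ ,$$
and we use as coordinates $\tau$ and $m=w+w_x$. This normalization is close to the one used in \cite{EG} for the spectral problem of \eqref{2ch}; what we add is the reduction of the Poisson pair. We write
$$J_0=\tfrac12(\partial_x-\partial_x^3)\ ,\qquad J_v=2v\partial_x+v_x\quad\mbox{for a nonzero function or variable }v\ .$$

\begin{theorem}\label{2comp}
The reduced Poisson pair is that of the 2-component CH hierarchy:
\begin{equation}\label{pair2}
P_1^{\rm rd}=\begin{pmatrix}J_m&J_\tau\\J_\tau&0\end{pmatrix},\qquad
P_2^{\rm rd}=\begin{pmatrix}J_0&0\\0&J_\tau\end{pmatrix}.
\end{equation}
More precisely, let $F$ be a functional on $\CQ$ with variational derivatives $(F_m,F_\tau)$, extended to $\CM^+$ by invariance. At the points of $\CQ$,
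\begin{equation}\label{lift}
P_1\di F=\Xi_1-\nabla(F_mS)\ ,\qquad P_2\di F=\Xi_2-\nabla(F_\tau S)\ ,
\end{equation}
where $\Xi_i$ is tangent to $\CQ$ and has components $(\dot m,\dot\tau)=P_i^{\rm rd}(F_m,F_\tau)$.
\end{theorem}

\begin{proof}
For $\dot S$ tangent to $\CQ$ we have $\tr(f\dot S)=0$, $\dot w=\tr(A\dot S)$, and $\dot\tau=-\tr(S\dot S)$. Hence
$$\di F=-F_\tau S+cA+\nu f\ ,\qquad c=(1-\partial_x)F_m\ ,$$
for some function $\nu$. Invariance means that $\tr(S\nabla\di F)=0$. Since $\tr(S\nabla(vS))=-J_\tau v$ for every function $v$, this condition is
\begin{equation}\label{nu}
\nu+\nu_x=-J_\tau F_\tau-wc_x\ .
\end{equation}
Now $\Xi_2=P_2\di F+\nabla(F_\tau S)=c_xA+(\nu+\nu_x)f$ is tangent to $\CQ$. It has $\dot w=c_x/2$, that is, $\dot m=J_0F_m$. By \eqref{nu} it has $\dot\tau=J_\tau F_\tau$.

The first row of $P_1\di F=c[A,S]+\nu[f,S]$ is $(-\nu,c)$, and that of $\nabla(F_mS)$ is $((wF_m)_x,-c)$. Their sum $\Xi_1$ is therefore tangent to $\CQ$. It has $\dot\tau=J_\tau F_m$ and, by \eqref{nu},
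$$\dot m=(1+\partial_x)\big((wF_m)_x-\nu\big)=J_mF_m+J_\tau F_\tau\ ,$$
as claimed.
\end{proof}

On $\CQ$ we have $\alpha=1$ in \eqref{sp}, and $w=u-u_x$ if $m=u-u_{xx}$. Thus
$$H_1=\int m\,\di x\ ,\qquad H_2=\tfrac12\langle V_2,S\rangle=\int\alpha r\,\di x=\int(u^2+u_x^2+\tau)\,\di x\ .$$
The second reduced flow is $m_t=2J_mu+\tau_x$, $\tau_t=2J_\tau u$, with $\phi_t=-2u\circ\phi$. Up to a rescaling of $t$ by the factor $-2$, this is \eqref{2ch} together with the equation of its characteristics.

This settles the relation asked for in \cite{FLP}. On $\CM^+$, \emph{the 3-component hierarchy is the 2-component CH hierarchy in Lagrangian form}. The leaf $\CS$ consists of the nowhere vanishing loops with $\det S=0$, so on it $\tau=0$. There one finds the scalar CH hierarchy, and the second field is just the passively transported $\phi$. Notice that $m$ is now an arbitrary function, while the transversal submanifold of \cite{FLP} requires $m\ne0$ everywhere.

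In this case Corollary \ref{redglobal} says that all nonlocal 2-component flows are global for smooth data with $\tau>0$. Theorem \ref{main} covers all data with $u\in H^1$ and $0\le\tau\in L^1$. For the flow \eqref{2ch} itself, global solutions of both kinds are known \cite{GHR}.

\section{The local matrix CH hierarchy}

We keep $\g=\sll$ and we assume that $m>0$. Recall (see \cite{CLOP}) that, with $z=-\zeta^2$, the Riccati equation
\begin{equation}\label{ricch}
\chi_x+\chi^2=\tfrac14-zm
\end{equation}
has a unique formal solution $\chi=\zeta\sqrt m+\sum_{i\ge0}\chi_i\zeta^{-i}$. One has $\int\chi\,\di x=\zeta\sum_{j\ge0}K_j[m]z^{-j}$, and the $K_j$ are the Hamiltonians of the local CH hierarchy, starting from $K_0=\int\sqrt m\,\di x$. Their generating series is a Casimir of $J_0-zJ_m$.

For the Harry Dym pencil it is shown in \cite{FLPZ} that the analogous matrix series lives on the leaf, and cannot be extended outside it as a Laurent series. We get around this obstruction by allowing both tails in $z$, and expanding in $\tau$. Define $L_k$, for $k\in\ZZ$, by
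\begin{equation}\label{L}
L(z)=\sum_{k\in\ZZ}L_kz^{-k}=\sum_{j\ge0}K_j[m+z\tau]\,z^{-j}\ ,
\end{equation}
that is,
$$L_k=\sum_{n\ge\max(0,-k)}\frac1{n!}\,\frac{\di^n}{\di\epsilon^n}\Big|_{\epsilon=0}K_{k+n}[m+\epsilon\tau]\ .$$
We extend each term by invariance to the open set where $q>0$ and $M:=p+p_x-pq_x/q>0$, and we put $\Delta=\det S$.

\begin{theorem}
Each $L_k$ is a formal power series in $\Delta$ and its $x$-derivatives, whose terms are local functionals of $S$. To all orders, the $L_k$ are in involution and satisfy
$$P_2\di L_k=P_1\di L_{k+1}\ ,\qquad k\in\ZZ\ .$$
On the leaf $\CS$, the corresponding flows project on the local CH hierarchy.
\end{theorem}

\begin{proof}
If $S=\phi^*\hat S$, then $q=\phi_xe^{x-\phi}$ and $p=\phi_x\,w\circ\phi$. It follows that $M=\phi_x^2\,m\circ\phi$ and $\Delta=\phi_x^2\,\tau\circ\phi$. Let $\chi$ solve \eqref{ricch} with $m+\epsilon\tau$ in place of $m$. Then $\kappa=\phi_x(\chi\circ\phi-\frac12)$ satisfies
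$$\kappa_x+\kappa^2+(1-q_x/q)\,\kappa=-z(M+\epsilon\Delta)\ ,\qquad\int\kappa\,\di x=\int\chi\,\di x-\tfrac12\ .$$
The coefficients of $\kappa$ are found recursively as differential polynomials in $q_x/q$ and $(M+\epsilon\Delta)^{\pm1/2}$. This proves locality.

Let $v=L(z)_m$. By \eqref{L} we have $L(z)_\tau=zv$, and the Casimir property gives $J_0v=z(J_m+zJ_\tau)v$. By \eqref{pair2}, this is the same as $P_2^{\rm rd}(v,zv)=zP_1^{\rm rd}(v,zv)$. The terms of \eqref{lift} tangent to the orbits also match, since $\nabla(zvS)=z\nabla(vS)$. So $P_2\di L(z)=zP_1\di L(z)$ on $\CQ$, and everywhere by invariance.

The recursion gives $\{L_k,L_l\}=\{L_{k-N},L_{l+N}\}$ for all $N$. Since $L_{k-N}$ has order at least $N-k$ in $\Delta$, these brackets vanish to all orders. Finally, at $\tau=0$ we have $L_k=K_k$ for $k\ge0$, and \eqref{pair2} restricts to the CH pair $(J_m,J_0)$.
\end{proof}

The first Hamiltonian that vanishes on the leaf is
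$$L_{-1}=\int\frac{\Delta}{2\sqrt M}\,\di x+O(\Delta^2)\ .$$
On $\CS$ its differential is the nonzero element $-S/(2\sqrt M)$ of $\ker P_1$, while $\di L_k=0$ for $k\le-2$. This is how the vanishing Casimir $\det S$, which was the difficulty pointed out in \cite{FLP}, starts the local recursion. The restrictions of the $\di L_k$ to the leaf form an $\CS$-hierarchy in the sense of \cite{FLPZ}.

\section{Conclusions}

We have attached a matrix CH hierarchy to every real simple Lie algebra, and we have proved that in the Hermitian case it integrates to commuting global flows on the loops in the maximal invariant cone. For hyperbolic $A$ this accounts for all invariant cones on which the hierarchy is complete, and the quotient by the diffeomorphisms of the circle gives multi-component CH hierarchies with global smooth solutions. Two points remain open.

The first is whether Theorem \ref{sharp} holds leaf by leaf. If an adjoint orbit is not contained in $C\cup(-C)$, is there always a loop in that orbit whose evolution blows up? Our example uses nilpotent values and does not decide this.

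The second concerns the local hierarchy. We constructed it only for $\sll$, and we make no claim on the convergence of the series $L_k$ away from the leaf. It would be interesting to find similar two-sided sequences along the nilpotent leaves of the other simple Lie algebras.

\end{document}
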